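\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{formula}{Formula}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf q.e.d.}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{Random Delaunay Triangulations, the Critical Dimension Four,\\ and Hyperbolic Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
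Scatter Poisson points of density $\lambda$ on a closed Riemannian manifold of dimension $d\ge3$. We find the probability that their Delaunay complex triangulates the manifold. Its logarithm is $-(\DD+o(1))\lambda^{1-4/d}$, where $\DD$ is an explicit quadratic curvature integral which vanishes only in constant curvature. So random Delaunay triangulations exist in dimension three, exist with limiting probability $e^{-\DD}$ in dimension four, and fail in higher dimensions unless the curvature is constant. In dimension three we go on to compute the energy on metrics that Doyle and Leibon proposed to obtain from these triangulations. On a hyperbolic manifold its minimum is the hyperbolic volume, and only metrics of constant curvature attain it.
\end{abstract}

\section{Introduction}

Delaunay's empty sphere method turns a generic point set in Euclidean space into a triangulation. Leibon \cite{Le} showed that it does the same on any closed Riemannian surface once the points are dense enough, and he applied it to Poisson points. Averaging over the resulting triangulations gave him the Gauss--Bonnet formula, and also an energy on metrics whose maximum has constant curvature. In section 1.3 of \cite{Le} he describes, after an idea of Doyle, how this might go in dimension three. Two things are left open there. One is the assertion that Poisson points still give a triangulation with high probability. The other is to find the limiting energy and to decide whether it singles out the hyperbolic metric.

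The first question has turned out to be delicate. Leibon and Letscher \cite{LL} announced that dense generic samples give triangulations in every dimension. Boissonnat, Dyer, Ghosh and Martynchuk \cite{BDGM} disproved this with a three-dimensional metric in which one tetrahedron has two empty circumspheres. The known positive results perturb the points or assume that they are well placed \cite{BDG,DVW}, so they do not apply to a Poisson sample as it falls. Calka, Chapron and Enriquez \cite{CCE} expanded the mean number of Voronoi vertices, but this does not decide whether the dual complex is a manifold. As far as I know, the question has been open in every dimension above two. Here both questions are answered.

\begin{result}
Let the curvature be nonconstant. As the density grows, the probability that the Poisson--Delaunay complex triangulates the manifold tends to one in dimension three, to an explicit number in $(0,1)$ in dimension four, and to zero in all higher dimensions.
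\end{result}

\begin{result}
In dimension three the limiting energy is an explicit curvature integral. On a closed hyperbolic manifold it is at least the hyperbolic volume, with equality exactly for metrics of constant curvature.
\end{result}

Sections \ref{when} and \ref{energyintro} give the precise statements. Section \ref{geom} contains the geometry behind the first result and section \ref{prob} the probability. The second result is proved in section \ref{energy}.

\subsection{When Empty Spheres Triangulate}\label{when}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $d\geq3$, and let $\Pi$ be a Poisson process on $M$ with $\lambda$ points per unit volume. A \emph{centre} of a subset $\sigma\subset\Pi$ is a point $x\in M$ such that every member of $\sigma$ is a nearest point of $\Pi$ to $x$. The subsets which have a centre form the Delaunay complex $\Del$.

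For a unit vector $v$ let $R_v$ be the quadratic form on $v^\perp$ whose value at a unit vector $\theta$ is the sectional curvature of $v\wedge\theta$. Let $R_v^\circ$ be its trace-free part, measured in the Hilbert--Schmidt norm, and put
\[
\DD(g)=C_d\int_M\int_{|v|=1}|R_v^\circ|^2\,dv\,d\!\vol .
\]
The constant is
\begin{equation}\label{Cd}
C_d=\frac{\omega^{d+1}}{36(d+1)(d-1)^d}\int_0^\infty\!\!\int_{-\infty}^\infty\!\int_0^\infty s\,\rho^{d^2}e^{-U(s,t,\rho)}\,d\rho\,dt\,ds .
\end{equation}
Here $\omega$ is the area of the unit sphere $S^{d-2}$, and $U$ is the volume of the union of two balls in $\mathbb R^d$ whose centres are $s$ apart and whose radii are $\sqrt{t^2+\rho^2}$ and $\sqrt{(t-s)^2+\rho^2}$. By Schur's lemma $\DD(g)=0$ exactly when the curvature is constant. In general the inner integral in $\DD$ is a positive combination of the squared norms of the Weyl tensor and the trace-free Ricci tensor.

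\begin{theorem}[The Random Triangulation Theorem]\label{main}
As $\lambda\to\infty$,
\[
\log\PP\big(|\Del|\text{ is homeomorphic to }M\big)=-\big(\DD(g)+o(1)\big)\lambda^{1-4/d}.
\]
\end{theorem}

In dimension three this proves Leibon's assertion, with failure probability $(\DD+o(1))\lambda^{-1/3}$. In dimension four the probability of success tends to $e^{-\DD(g)}$, and the failures can be repaired canonically.

\begin{theorem}\label{repair}
Let $d=3$ or $4$. With probability tending to one, the $d$-simplices of $\Del$ which have an odd number of centres form a triangulation of $M$.
\end{theorem}

In constant curvature, small Voronoi cells are convex polytopes, and Delaunay's argument shows that every sufficiently dense generic set gives a triangulation. Theorem \ref{main} supplies the converse, so the phenomenon of \cite{BDGM} occurs for every other metric.

\begin{corollary}
If $d\ge3$ and the curvature is not constant, then for every $\delta>0$ there is a positive measure family of $\delta$-dense finite sets whose Delaunay complex is not homeomorphic to $M$.
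\end{corollary}

Indeed the failure probability is at least a constant times $\lambda^{-1/3}$, while the probability that $\Pi$ is not $\delta$-dense is exponentially small.

The exponent in theorem \ref{main} has a simple explanation. At the scale of the points, curvature has size $\eps=\lambda^{-2/d}$. A simplex can have two circumcentres only if its vertices are within about $\eps$ of a sphere of codimension two. That costs $\eps^2$, and there are about $\lambda$ places for it to happen. The work lies in counting these simplices precisely and in showing that all other causes of failure are rarer. Benjamini and Schramm \cite{BS} counted defects in a similar spirit when comparing the Voronoi tilings of two conformal metrics.

\subsection{The Energy in Dimension Three}\label{energyintro}

Let $d=3$. As in \cite{Le}, the metric $g$ produces the triangulation and a second metric $h$ measures its angles. At a vertex $p_i$ of a small tetrahedron $\tau$, the $h$-geodesics to the other three vertices span a trihedral angle, which has a dihedral angle along the direction of $p_j$. Let $\theta_{ij}$ be the mean of this angle and the corresponding one at $p_j$. Let $V_h(\tau)$ be the volume of the compact tetrahedron in $\mathbb H^3$ with dihedral angles $\theta_{ij}$, or zero if there is none.

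I define the energy with a cutoff on degenerate shapes, which is removed afterwards. Let $E_{\lambda,\zeta}(h)$ be the expected sum of $V_h(\tau)$ over the empty circumballs of radius at most $\lambda^{-1/3}\log\lambda$ for which the four unit vectors from the centre to the vertices span a tetrahedron of volume at least $\zeta$. Put
\[
E(h)=\lim_{\zeta\to0}\ \lim_{\lambda\to\infty}E_{\lambda,\zeta}(h).
\]
The energy proposed in \cite{Le} corresponds to $E(h)-E(g)$.

For a tetrahedron $T$ in the Euclidean space $(T_xM,h)$, let $\beta_0,\dots,\beta_3$ be the barycentric coordinates of its circumcentre. Let $K_i$ be the sectional curvature of $h$ along the face opposite the $i$th vertex, and put
\[
k(T)=-\sum_i\beta_iK_i .
\]
Let $T_x$ be the tetrahedron containing the origin in the Poisson--Delaunay triangulation of $(T_xM,g)$. Write $S_-$ for the negative part of the scalar curvature $S$ of $h$.

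\begin{theorem}[The Energy Theorem]\label{enthm}
The limits defining $E(h)$ exist, and
\[
E(h)=\int_M\EE\big[k(T_x)_+^{3/2}\big]\,d\!\vol_h\ \ge\ \int_M(S_-/6)^{3/2}\,d\!\vol_h .
\]
If $M$ carries a hyperbolic metric of volume $\operatorname{Vol}(M)$, then $E(h)\ge \operatorname{Vol}(M)$, with equality if and only if $h$ has constant curvature.
\end{theorem}

So the energy does single out the hyperbolic metric, but as its minimum, whereas on surfaces constant curvature is the maximum. The last assertion uses Perelman's work. It is not a new proof of hyperbolization, which was the further hope in \cite{Le}.

\section{Slivers and Triangulations}\label{geom}

This section is deterministic apart from a general position statement. We list three local accidents and show that, in their absence, the topology of $\Del$ is decided by the number of centres of each simplex.

\subsection{Scale and Notation}

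In sections \ref{geom} and \ref{prob} all lengths are multiplied by $\lambda^{1/d}$, so that $\Pi$ has density one. We take $\lambda$ large and put
\[
\eps=\lambda^{-2/d},\qquad L=\log(1/\eps),\qquad \alpha=\frac1{100d},\qquad \eta=\eps^{1-\alpha}.
\]
The symbol $\tO(a)$ denotes a quantity bounded by $CL^Ca$, with $C$ independent of $\lambda$.

Let $f(x,p)=\frac12\operatorname{dist}(x,p)^2$. In normal coordinates at a point $o$, on a ball of radius $O(L)$, Taylor's formula gives
\begin{equation}\label{taylor}
f(x,p)=\tfrac12|x-p|^2-\tfrac\eps6\Rm(x,p,p,x)+e(x,p).
\end{equation}
Here $\Rm$ is the curvature tensor of the unscaled metric at $o$, signed so that $\Rm(v,\theta,\theta,v)=R_v(\theta,\theta)$. The remainder $e$ is a sum of monomials, quadratic in $x$ and quadratic in $p$, multiplied by functions which are $\tO(\eps^{3/2})$ together with their derivatives. These monomials can be factored out because $f$ and its first derivatives are exactly Euclidean when $x=0$ or $p=0$. The volume density is $1+\tO(\eps)$. Two overlapping charts of this kind differ by a Euclidean isometry and an error $\tO(\eps)$.

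A \emph{circumcentre} of a finite set is a point equidistant from its members, at distance at most $L$. It is the centre of a \emph{circumball}, which may or may not be empty.

\begin{fact}[General Position]\label{gp}
Almost surely, whenever $x$ is a circumcentre of points $p_0,\dots,p_k\in\Pi$, the vectors $\log_xp_i$ are affinely independent. In particular $k\le d$.
\end{fact}

\pf The equations $f(x,p_i)=f(x,p_0)$ cut out a smooth manifold of tuples $(x,p_0,\dots,p_k)$ with small positive radius. The assertion says that $(p_0,\dots,p_k)$ is a regular value of the projection which forgets $x$. Apply Sard's theorem. \qed

For a Euclidean simplex $\sigma$ let $w(\sigma)$ be its least altitude. The gradients of its barycentric coordinates have length at most $1/w(\sigma)$. This has the following elementary consequences.
\begin{enumerate}
\item[$(w_1)$] The least singular value of the matrix of edge vectors at a vertex is comparable to $w$. So moving the vertices by much less than $w$ preserves orientation and changes $w$ by a bounded factor. Passing to a face does not decrease $w$.
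\item[$(w_2)$] If $d+1$ points lie within $\delta$ of a hyperplane, then $w\le(d+1)\delta$.
\item[$(w_3)$] The foot of the least altitude has barycentric coordinates of absolute value at most one.
\end{enumerate}
We apply $w$ to subsets of $M$ by reading them in a specified normal chart.

\begin{definition}
A \emph{sliver} is a set of between $2$ and $d+1$ points which has a circumcentre and satisfies $w\le\eta$.
\end{definition}

\begin{lemma}[The Two Centre Lemma]\label{two}
A set of $d+1$ points with two circumcentres has $w=\tO(\eps)$, and so is a sliver.
\end{lemma}

\pf Let $x_1\ne x_2$ be the circumcentres. The function $p\mapsto(f(x_1,p)-f(x_2,p))/|x_1-x_2|$ is constant on the set. By (\ref{taylor}) it differs by $\tO(\eps)$ from an affine function with unit gradient. Now use $(w_2)$. \qed

\subsection{Three Accidents}

Fix $\Lambda\ge10$ and work in the normal chart on $B=B(o,\Lambda L)$. The accidents in $B$ are these.
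\begin{enumerate}
\item[$(a_1)$] Some point of $B(o,(\Lambda-1)L)$ is at distance at least $L$ from $\Pi$.
\item[$(a_2)$] $\Pi\cap B$ contains a sliver with at most $d$ points.
\item[$(a_3)$] $\Pi\cap B$ contains a sliver $\tau$ with $d+1$ points, and also a set $\tau'\neq\tau$ of $d+1$ points with $w(\tau')\le\eps^{1/4}$.
\end{enumerate}
Choose a maximal $L$-separated set $\{o_j\}$ in $M$, and partition $M$ into measurable cells $Q_j\subset B(o_j,L)$. There are $O(\lambda)$ cells. Put $B_j=B(o_j,10L)$. Each $B_j$ meets a bounded number of the others. Let $\Bad_j$ be the event that an accident occurs in $B_j$. It depends only on $\Pi\cap B_j$.

Voronoi cells are star-shaped about their points. So, off $\Bad_j$, the cell of each point of $\Pi\cap B(o_j,5L)$ has radius less than $L$, and every centre of a simplex containing that point is a circumcentre.

\begin{proposition}[The Obstruction]\label{obs}
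Suppose that $\Bad_j$ does not occur and that a $d$-simplex $\tau\subset B(o_j,3L)$ of $\Del$ has exactly two centres. Then $|\Del|$ is not homeomorphic to $M$.
\end{proposition}

\pf Let $\sigma$ be a facet of $\tau$. By fact \ref{gp} the centres of $\sigma$ form a compact one-dimensional manifold, whose boundary points are the centres of the $d$-simplices containing $\sigma$. The number of these points is therefore even.

If $|\Del|$ were a closed $d$-manifold, $\sigma$ would lie in exactly one other $d$-simplex $\tau'$. Since $\tau$ is a sliver and $(a_3)$ does not occur, $\tau'$ is not a sliver. By lemma \ref{two} it has just one centre. This makes three boundary points, a contradiction. \qed

\subsection{Building the Triangulation}

The converse uses a degree argument of the kind familiar from Whitney's triangulation theorem, and Karcher's centre of mass \cite{Ka} as in \cite{DVW}.

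\begin{proposition}\label{build}
Suppose that no $\Bad_j$ occurs. Then every simplex of $\Del$ is a face of a $d$-simplex, and the $d$-simplices with an odd number of centres form a triangulation of $M$.
\end{proposition}

\pf {\bf Step 1: purity.} By fact \ref{gp}, $\Del$ has dimension at most $d$. Suppose that $\sigma=\{p_0,\dots,p_k\}$ is maximal and $k<d$. Its centres form a compact set, which by maximality is open in the set of points equidistant from the $p_i$. Let $x$ be a centre at which $f(\cdot,p_0)$ is largest, and use a chart $B_j$ with $x\in Q_j$. Either $k=0$, or $w(\sigma)>\eta$ because $(a_2)$ does not occur. By (\ref{taylor}) and $(w_1)$, the equidistant set is a manifold of positive dimension near $x$, and there are Lagrange multipliers with
\[
\sum b_i\,\partial_xf(x,p_i)=0,\qquad\sum b_i=1,\qquad b_i=\tO(1/\eta).
\]
The Hessian $\sum b_i\,\partial_x^2f(x,p_i)=I+\tO(\eps/\eta)$ is positive definite. This is impossible at a constrained maximum.

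\medskip
{\bf Step 2: a cycle.} We may assume that $M$ is oriented, since otherwise everything below can be done equivariantly in the orientation cover. For $\delta>0$ define $a(x)$ by $\sum_{p\in\Pi}(a(x)-f(x,p))_+=\delta$. Let $\nu(x)$ be the point with barycentric coordinates $(a(x)-f(x,p))_+/\delta$. For small $\delta$, compactness shows that $\nu$ is a continuous map $M\to|\Del|$, and that the preimages of the barycentre of a $d$-simplex $\tau=(p_0,\dots,p_d)$ are exactly its centres. Near such a centre $x$, the $i$th coordinate of $\nu$ is a constant plus $(\bar f-f(\cdot,p_i))/\delta$, where $\bar f$ is the mean of the $f(\cdot,p_i)$. So the local degree there is
\[
s(x)=\operatorname{sign}\det(\log_xp_1-\log_xp_0,\dots,\log_xp_d-\log_xp_0).
\]
Thus $\nu_*[M]$ is the simplicial cycle $c=\sum m_\tau\tau$, where $m_\tau$ is the sum of $s(x)$ over the centres of $\tau$. Let $K$ be the subcomplex formed by the $\tau$ with $m_\tau\neq0$, and order each of them so that $m_\tau>0$.

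\medskip
{\bf Step 3: moving a few vertices.} Give each $d$-simplex a chart $B_j$ for which $Q_j$ contains one of its centres, and call it \emph{flat} if it is a sliver in that chart. A simplex which is not flat has one centre $x$. Since $\log_xp_i=p_i-x+\tO(\eps)$, its orientation in the chart is $s(x)$, and so is positive.

Let $\tau$ be flat. As $(a_3)$ does not occur, every other $d$-simplex meeting $\tau$ has $w\ge c_0\eps^{1/4}$ in its own chart, for a constant $c_0>0$. In particular flat simplices are disjoint. Every facet of $\tau$ has $w>\eps^{1/4}$, since it is a facet of some other set of $d+1$ points of $\Pi\cap B_j$. Move the vertex of least altitude along that altitude until it is at height $\eps^{1/2}$ above the opposite facet, on the side which makes $\tau$ positively oriented. Afterwards $1/w(\tau)=\tO(\eps^{-3/4})$.

Do this for every flat simplex of $K$, and write $\tilde p$ for the new position of $p$. No vertex moves by more than $2\eps^{1/2}$, so the neighbours of flat simplices keep their orientation, and the remaining simplices do not move. Now every $d$-simplex of $K$ is positively oriented and has $w>\eta$.

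\medskip
{\bf Step 4: degree one.} Send the point $\sum t_ip_i$ of $|\Del|$ to the minimum point of $\sum t_if(\cdot,\tilde p_i)$. This defines a continuous map $\Phi:|\Del|\to M$. By (\ref{taylor}) and the implicit function theorem, on each simplex $\Phi$ is within $\tO(\eps)$ of $\sum t_i\tilde p_i$ in the $C^1$ norm. So it embeds each $d$-simplex of $K$ with positive orientation. The map $\Phi\circ\nu$ moves points by $O(L)$ and is therefore homotopic to the identity. Hence $\Phi_*c=[M]$.

A generic point of $M$ is thus covered exactly once, counting $\tau$ with multiplicity $m_\tau$. So every nonzero $m_\tau$ is $1$, and $K$ consists of the $d$-simplices with an odd number of centres.

The fibres of $\Phi$ on $|K|$ are finite, so the cycle $c$ has a local degree at every $y\in|K|$. This local degree counts the preimages near $y$ of a generic point near $\Phi(y)$. It is at least one, because $y$ lies in a positively embedded $d$-simplex. The local degrees over each fibre add up to one. So $\Phi:|K|\to M$ is a continuous bijection, and hence a homeomorphism. \qed

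\section{Counting Simplices with Two Centres}\label{prob}

We now show that, per cell, accidents have probability $o(\eps^2)$, while simplices with two centres occur at a rate of order $\eps^2$. Throughout we use the Mecke formula \cite{LP}. It computes the expectation of a sum over ordered tuples of distinct points of $\Pi$ by integrating over the tuple and adding it to an independent copy of $\Pi$.

\subsection{Accidents Are Rare}

\begin{lemma}[The Accident Lemma]\label{acc}
For fixed $\Lambda$, the probability of an accident in $B(o,\Lambda L)$ is $\tO(\eps^{2+\alpha})$.
\end{lemma}

\pf Accident $(a_1)$ forces one of a bounded number of balls of radius $L/3$ to be empty. This has probability smaller than any power of $\eps$. For the other two it is enough to bound the Lebesgue measure of the offending tuples.

Let $\tau$ be a sliver, $p_0$ its vertex of least altitude, and $\sigma=\tau\setminus\{p_0\}$. Let $H$ be the affine hull of $\sigma$, of dimension $m$. Let $z$ and $\rho$ be the centre and radius of the Euclidean circumsphere of $\sigma$ in $H$. The projection of $p_0$ to $H$ is $y=\sum_{i\geq1}\gamma_ip_i$, with $\sum\gamma_i=1$ and $|\gamma_i|\le1$ by $(w_3)$. For every point $x$,
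\[
|y-z|^2-\rho^2=|y-x|^2-\sum_{i\ge1}\gamma_i|p_i-x|^2 ,
\]
because the right side does not depend on $x$. Take $x$ to be a circumcentre of $\tau$. Then the numbers $|p_i-x|^2$, including $i=0$, agree up to $\tO(\eps)$. We obtain
\begin{equation}\label{shell}
|p_0-y|\le\eta,\qquad |y-z|^2-\rho^2=\tO(\eta).
\end{equation}
Within distance $O(L)$ of the origin, the second condition defines a shell in $H$. Whatever $\rho$ is, this shell has volume $\tO(\eta)$ if $m\ge2$, and $\tO(\eta^{1/2})$ if $m=1$. So for fixed $\sigma$ the admissible $p_0$ have measure $\tO(\eta^2)$ if $m=d-1$, and $\tO(\eta^{5/2})$ if $m\le d-2$. Since $\eta^{5/2}\le\eps^{2+\alpha}$, this disposes of $(a_2)$.

For $(a_3)$ we have $m=d-1$. The sets $\sigma$ with $w(\sigma)\le\eps^{3\alpha}$ have measure $\tO(\eps^{3\alpha})$, so they contribute $\tO(\eps^{3\alpha}\eta^2)=\tO(\eps^{2+\alpha})$. Assume from now on that $w(\sigma)>\eps^{3\alpha}$. Then $\rho\ge\eps^{3\alpha}/2$. Also $\rho\le2L$, since $z$ is within $\tO(\eps^{1-3\alpha})$ of the projection of $x$ to $H$.

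Put $\delta=\eps^{16\alpha}$. List the points of $\tau'$ with those in $\sigma$ first, then $p_0$ if it belongs to $\tau'$, and then those outside $\tau$. If each were at least $\delta$ from the affine hull of its predecessors, we would have $d!\vol(\tau')\ge\delta^d=\eps^{0.16}$, and hence $w(\tau')>\eps^{1/4}$. So some point is closer than $\delta$ to that hull, and it is not a point of $\sigma$.

If it is a point outside $\tau$, it is confined to a set of measure $\tO(\delta)$. The contribution is $\tO(\eta^2\delta)$.

If it is $p_0$, then $\tau'$ omits a point of $\sigma$, so $y$ lies within $\delta$ of a hyperplane of $H$ determined by $\sigma$. The shell (\ref{shell}) has radial width $\tO(\eta\eps^{-3\alpha})$. A sphere of radius $O(L)$ and dimension at least one meets a slab of width $2\delta$ in area $\tO(\delta^{1/2})$. The contribution is $\tO(\eta^2\eps^{-3\alpha}\delta^{1/2})=\tO(\eps^{2+3\alpha})$. \qed

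\subsection{Two Sphere Coordinates}

In \cite{Le} and \cite{CCE} a simplex is parametrized by one circumball and the positions of its vertices on the boundary. We use two circumballs at once.

Let $N_j$ count the triples consisting of a set $\tau\subset\Pi$ of $d+1$ points and two empty circumballs of $\tau$, the larger of which has its centre in $Q_j$. (The integral below shows that ties in the radius have probability zero.) Let $N_j'$ count those triples for which $\tau$ has no third circumcentre.

\begin{formula}[The Two Sphere Formula]\label{count}
We have $\EE N_j=\tO(\eps^2)$, and both $\sum_j\EE N_j$ and $\sum_j\EE N_j'$ equal $(\DD(g)+o(1))\lambda\eps^2$.
\end{formula}

\pf A circumball of $\tau=(p_0,\dots,p_d)$ is a zero of the map $(x,a)\mapsto(f(x,p_i)-a)_i$. The absolute Jacobian of this map is $\Delta_x=|\det(1,\log_xp_i)_i|$. The Mecke formula and the area formula give
\begin{equation}\label{kr}
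\EE N_j=\frac1{(d+1)!}\int e^{-\vol(\mathsf B_1\cup \mathsf B_2)}\int\Delta_{x_1}\Delta_{x_2}\prod_{i=0}^d\mu(dp_i)\;dx_1\,da_1\,dx_2\,da_2 .
\end{equation}
Here $\mathsf B_1,\mathsf B_2$ are the balls with data $(x_1,a_1)$ and $(x_2,a_2)$. The outer integral is over $x_1\in Q_j$ and $a_2\le a_1\le L^2/2$, and
\[
\mu(dp)=\delta(f(x_1,p)-a_1)\,\delta(f(x_2,p)-a_2)\,dp
\]
is the coarea measure on $\partial\mathsf B_1\cap\partial\mathsf B_2$. Tangent spheres play no role, since by the triangle inequality they meet in only one point.

Use normal coordinates at $x_1$. Write $x_2=sv$ with $|v|=1$, and put $a_1=r^2/2$ and $a_1-a_2=s(t-s/2)$. Then
\[
dx_2\,da_1\,da_2=(1+\tO(\eps))\,s^{d}r\,ds\,dv\,dr\,dt .
\]
By (\ref{taylor}), the two spheres meet where $|p|=r$ and
\begin{equation}\label{height}
\langle v,p\rangle+\frac{\eps s}6\Rm(v,p,p,v)-\frac{e(sv,p)}s=t .
\end{equation}
The last term on the left is $\tO(\eps^{3/2})sr^2$. The intersection is empty unless $s\le 2r$ and $|t|\le2r$.

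\medskip
{\bf Domination.} Restrict the left side of (\ref{height}) to $|p|=r$ and divide it by $r$. The result is $\tO(\eps)$-close in $C^2$ to a height function on the unit sphere. Its only critical points are a nondegenerate maximum and minimum, and the sphere has dimension at least two, so its level sets have uniformly bounded coarea measure. Hence $\mu$ has mass at most $Cr^{d-3}/s$.

By (\ref{height}), the numbers $\langle v,p_i\rangle$ agree up to $C\eps sr^2$. So $\Delta_{x_1}\le C\eps sr^{d+1}$, and the same bound holds for $\Delta_{x_2}$ by exchanging the centres. In the variables $(s,v,r,t)$, the integrand of (\ref{kr}) is therefore at most
\[
C\,s^dr\,(r^{d-3}/s)^{d+1}(\eps sr^{d+1})^2e^{-cr^d}=C\eps^2s\,r^{d^2}e^{-cr^d}
\]
for some $c>0$. This gives $\EE N_j=\tO(\eps^2)$ and permits dominated convergence.

\medskip
{\bf The limit.} Fix $s>0$ and $|t|<r$, and put $\rho^2=r^2-t^2$, so that $r\,dr\,dt=\rho\,d\rho\,dt$. As $\eps\to0$ the intersection of the spheres tends to the set of points $tv+\rho\theta$, where $\theta$ is a unit vector in $v^\perp$. The measure $\mu$ tends to $\rho^{d-3}s^{-1}d\theta$. By (\ref{height}), both $\Delta_{x_1}/\eps$ and $\Delta_{x_2}/\eps$ tend to
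\[
\frac s6\,\rho^{d+1}|A|,\qquad A=\det\big(1,\ \theta_i,\ R_v(\theta_i,\theta_i)\big)_{i=0,\dots,d}.
\]
The integral of $A^2$ over all the $\theta_i$ is $(d+1)!$ times the Gram determinant, in $L^2(S^{d-2})$, of the functions forming the columns. We may replace $R_v$ by $R_v^\circ$, and these functions are then orthogonal. So
\[
\int A^2\,d\theta_0\cdots d\theta_d=(d+1)!\;\omega\Big(\frac{\omega}{d-1}\Big)^{d-1}\frac{2\omega|R_v^\circ|^2}{(d-1)(d+1)} .
\]
The remaining factors combine to $\frac1{36}s\rho^{d^2}e^{-U(s,t,\rho)}$. The restriction $a_2\le a_1$ halves the integral, by the symmetry $t\mapsto s-t$. Summing over $j$ integrates $x_1$ over the rescaled $M$, which contributes the factor $\lambda$. This is the stated value of $\sum\EE N_j$, with the constant (\ref{Cd}).

\medskip
{\bf No third circumcentre.} By dominated convergence it remains to fix $s,t,\rho$ and $\theta_i$ with $A\ne0$, and to show that $\tau$ has only two circumcentres when $\eps$ is small. After relabelling, $\theta_1,\dots,\theta_d$ are affinely independent. Choose $\gamma_i$ with $\gamma_0=1$ and $\sum\gamma_i=0$ such that $\sum\gamma_ip_i$ is a multiple of $v$.

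By (\ref{taylor}), the points with $|x|\le3L$ which are equidistant from $p_1,\dots,p_d$ lie on a curve $x(u)=uv+y(u)$, where $y\perp v$ and $y=\tO(\eps)$ in $C^2$. The circumcentres of $\tau$ are among the zeros of $\psi(u)=\sum\gamma_if(x(u),p_i)$. The Euclidean part of $\psi$ is affine in $u$. Hence, uniformly in $u$,
\[
\psi''(u)=-\frac{\eps}3\Big(\rho^2\sum\gamma_iR_v(\theta_i,\theta_i)+o(1)\Big).
\]
The sum has a nonzero limit because $A\ne0$. So $\psi$ has at most two zeros. \qed

\subsection{Proof of Theorems \ref{main} and \ref{repair}}

By lemma \ref{acc},
\begin{equation}\label{badsum}
\sum_j\PP(\Bad_j)=\tO(\lambda\eps^{2+\alpha})=o(\lambda^{1-4/d}).
\end{equation}
For $d\le4$ this tends to zero, and theorem \ref{repair} follows from proposition \ref{build}.

For $d\geq5$ a union bound is useless. We use instead the following standard consequence of the Lov\'asz local lemma \cite{AS}, whose second half is a form of Suen's inequality. Write $j\sim k$ if $j\ne k$ and $B_j$ meets $B_k$.

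\begin{lemma}\label{lll}
Let $A_j$ be events determined by $\Pi\cap B_j$, with $p=\max\PP(A_j)\to0$. Then
\[
-(1+O(p))\sum_j\PP(A_j)\ \le\ \log\PP\Big(\bigcap_jA_j^c\Big)\ \le\ -\sum_j\PP(A_j)+2\sum_{j\sim k}\PP(A_j\cap A_k).
\]
\end{lemma}

\pf The dependency graph has bounded degree. The local lemma says that, given the failure of any collection of the other events, $A_j$ has probability at most $2p$. Let $F$ be an event determined by $\Pi$ in one or two of the balls. Separating the boundedly many $A_k$ whose balls meet these from the rest, which are independent of $F$, we see that conditioning on the failure of any collection of the $A_k$ multiplies $\PP(F)$ by at most $1+O(p)$.

Now write $\PP(\bigcap A_j^c)$ as the product of the terms $1-\PP(A_j\mid\bigcap_{k<j}A_k^c)$. Taking $F=A_j$ gives the lower bound. For the upper bound let $G$ be the failure of those $A_k$ with $k<j$ and $k\not\sim j$. It is independent of $A_j$, so
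\[
\PP\Big(A_j\Bigm|\bigcap_{k<j}A_k^c\Big)\ge\PP(A_j)-\sum_{k\sim j}\PP(A_j\cap A_k\mid G)\ge\PP(A_j)-2\sum_{k\sim j}\PP(A_j\cap A_k).
\]
Finally use $\log(1-a)\le-a$. \qed

{\bf The lower bound in theorem \ref{main}.} Take $A_j=\Bad_j\cup\{N_j\ge1\}$. If no $A_j$ occurs, every $d$-simplex has exactly one centre, and $\Del$ is a triangulation by proposition \ref{build}. By formula \ref{count} and (\ref{badsum}), $\sum\PP(A_j)\le(\DD+o(1))\lambda\eps^2$. Apply lemma \ref{lll}.

\medskip
{\bf The upper bound in theorem \ref{main}.} Take $A_j=\{N_j'\ge1\}\setminus\Bad_j$. By proposition \ref{obs}, each $A_j$ prevents $|\Del|$ from being homeomorphic to $M$.

Off $\Bad_j$ we have $N_j'\le1$, by lemma \ref{two} and the absence of $(a_3)$. Always $N_j'\le|\Pi\cap B_j|^{d+1}$, and $|\Pi\cap B_j|$ is a Poisson variable of mean $O(L^d)$. So $\EE[N_j';\Bad_j]=\tO(\eps^{2+\alpha})$, and formula \ref{count} gives $\sum\PP(A_j)=(\DD+o(1))\lambda\eps^2$.

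If $j\sim k$ and both $A_j$ and $A_k$ occur, there are two different slivers in $B(o_j,50L)$. By lemma \ref{acc} with $\Lambda=50$ this has probability $\tO(\eps^{2+\alpha})$. So the last sum in lemma \ref{lll} is $o(\lambda\eps^2)$. Since $\lambda\eps^2=\lambda^{1-4/d}$, the theorem is proved. \qed

\section{The Random Energy}\label{energy}

We return to the unscaled metrics, with $d=3$. We first find the hyperbolic volume attached to one small tetrahedron, and then average it.

\subsection{The Curvature Seen by One Tetrahedron}

\begin{formula}[The Circumcentre Formula]\label{circ}
Let $T$ range over a compact family of nondegenerate tetrahedra in the spaces $(T_xM,h)$. Let $\tau$ have vertices $rT+o(r)$ in a chart at $x$ which is isometric at $x$. Then, uniformly as $r\to0$,
\[
V_h(\tau)=r^3\big(k(T)_+^{3/2}\vol_h(T)+o(1)\big).
\]
\end{formula}

\pf Compare $\tau$ with the Euclidean tetrahedron having the same edge lengths $l_e$. Let this tetrahedron have volume $V$, circumcentre $z$ and barycentric coordinate functions $b_i$. Let its faces have areas $A_i$ and outer unit normals $n_i$, and put $N_i=A_in_i=-3V\nabla b_i$.

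By Legendre's theorem on small geodesic triangles, which follows from the expansion (\ref{taylor}), each angle of the $i$th face of $\tau$ exceeds the Euclidean one by $K_iA_i/3+o(r^2)$. At the vertex $p_0$, the dihedral angles are the angles of a spherical triangle whose sides are the face angles. Differentiating the spherical law of cosines, the change $\delta_j$ in the dihedral angle along $p_0p_j$ satisfies
\[
l_{0j}\,\delta_j=\frac{l_{0j}^2}{9V}\;N_j\cdot\sum_{i=1}^3K_iN_i+o(r^3).
\]
We have $z-p_0=\frac12\sum_{j\geq1}l_{0j}^2\nabla b_j$, so $\sum_{j\geq1} l_{0j}^2N_j=-6V(z-p_0)$. Therefore
\[
\sum_{j=1}^3l_{0j}\,\delta_j=-\frac23\,(z-p_0)\cdot\sum_{i=1}^3K_iN_i+o(r^3)=2V\sum_{i=1}^3b_i(z)K_i+o(r^3).
\]
Add the four such formulas and divide by two. The averaged angles $\theta_e$ differ from the Euclidean ones by amounts $\delta\theta_e=O(r^2)$ which satisfy
\begin{equation}\label{schl}
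\sum_el_e\,\delta\theta_e=-3V\,k(T)+o(r^3).
\end{equation}

Now consider the map which sends six edge lengths with a fixed sum, together with a curvature $\kappa$, to the dihedral angles of the corresponding tetrahedron of constant curvature $\kappa$. At $\kappa=0$ its derivative in the lengths has rank five, since the angles determine a Euclidean tetrahedron smoothly up to similarity. By Schl\"afli's formula the image of this derivative is the hyperplane $\sum l_e\,d\theta_e=0$. By (\ref{schl}) for a metric of constant curvature, the derivative in $\kappa$ satisfies $\sum l_e\,d\theta_e=3V\,d\kappa$. So the map is locally invertible.

It follows that the $\theta_e$ are the angles of a tetrahedron of constant curvature $\kappa=-k(T)+o(1)$ with edge lengths $l_e(1+o(1))$. If $\kappa<0$, rescaling gives a hyperbolic tetrahedron of volume $|\kappa|^{3/2}V(1+o(1))$. If $\kappa\ge0$, the Gram matrix of the angles is positive semidefinite, and no hyperbolic tetrahedron has them. \qed

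\subsection{The Average}

Write the vertices of a Delaunay tetrahedron as $\exp_x(ru_i)$, with $x$ its centre and the $u_i$ unit vectors for $g$. Let $q(u)$ be the volume of the tetrahedron spanned by the $u_i$. The version of (\ref{kr}) for a single ball says that the expected number of tetrahedra with given data is
\begin{equation}\label{one}
\tfrac14\lambda^4r^8q(u)\,e^{-\lambda\vol B(x,r)}\,(1+O(r^2))\,dx\,dr\,du .
\end{equation}
The same formula holds in Euclidean space without the error term. In particular the shape of $T_x$, which is biased by volume, has density proportional to $q(u)^2$.

The next fact is a version of an identity from the theory of random lattices \cite{CFL}. We need it when the triangulation is Delaunay for one inner product and is measured in another.

\begin{fact}\label{mean}
We have $\EE|k(T_x)|^{3/2}<\infty$ and $\EE\,k(T_x)=-S(x)/6$.
\end{fact}

\pf Measure a tetrahedron $T$ with $h$. Let $m_i$ and $z_i$ be the centroid and circumcentre of its $i$th face. The divergence theorem gives $\sum A_i(m_i-z)\otimes n_i=V\cdot I$. Also $z_i-z=(3V\beta_i/A_i)n_i$. Hence
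\begin{equation}\label{faces}
V\Big(I-3\sum_i\beta_i\,n_i\otimes n_i\Big)=\sum_iA_i(m_i-z_i)\otimes n_i .
\end{equation}
The circumradius of a triangle times its area is a quarter of the product of its sides. So each term on the right is at most $C\operatorname{diam}(T)^3$. In dimension three $K_i$ is a quadratic form in $n_i$ whose trace is $S/2$. Therefore $|k(T_x)|\le C/q(u)$, which proves the first assertion.

Each term on the right of (\ref{faces}) depends only on a face and the side from which it is seen, and it changes sign with that side. Sum (\ref{faces}) over the tetrahedra of the stationary triangulation in a large cube, take expectations and divide by the volume. Only boundary terms survive on the right, and they vanish in the limit. So $\EE\sum\beta_i\,n_i\otimes n_i=I/3$ for $T_x$, which is the second assertion. \qed

\noindent{\bf Proof of theorem \ref{enthm}:} Insert formula \ref{circ} into (\ref{one}) and substitute $r=\lambda^{-1/3}r'$. For fixed $\zeta$ the shapes range over a compact family, so dominated convergence gives
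\[
\lim_{\lambda\to\infty}E_{\lambda,\zeta}(h)=\int_M\EE\big[k(T_x)_+^{3/2};\ q\ge\zeta\big]\,d\!\vol_h .
\]
Let $\zeta\to0$. The formula for $E(h)$ follows by monotone convergence. Fact \ref{mean} shows that it is finite and, with Jensen's inequality, that $E(h)\ge\int(S_-/6)^{3/2}$.

Now let $M$ be hyperbolic. We use the consequence of Perelman's work that every metric on $M$ with scalar curvature at least $-6$ has volume at least $\operatorname{Vol}(M)$; see \cite{AST}. By scaling, it follows that the Yamabe constant of $h$ is negative. So some conformal metric $\phi^4h$ has scalar curvature $-6$, that is, $-8\Delta\phi+S\phi=-6\phi^5$. Multiplying by $\phi$ and using H\"older's inequality,
\[
8\int|\nabla\phi|^2+6\int\phi^6\le\Big(\int S_-^{3/2}\Big)^{2/3}\Big(\int\phi^6\Big)^{1/3}.
\]
Thus $\int(S_-/6)^{3/2}\ge\int\phi^6\ge\operatorname{Vol}(M)$, and $E(h)\ge\operatorname{Vol}(M)$.

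If equality holds, then $\phi$ is constant, so $S$ is a negative constant. Equality in Jensen's inequality then makes $k(T_x)$ almost surely constant, for almost every $x$. Every shape lies in the support of $T_x$, so by continuity $k$ takes the same value on all tetrahedra in $T_xM$. For an $h$-orthonormal frame consider the tetrahedron with vertices $0$, $e_1$, $e_1+e_2$, $e_1+e_2+e_3$. Its circumcentre is the midpoint of its longest edge, so
\[
-2k=K(e_1^\perp)+K(e_3^\perp)=S/2-K(e_2^\perp).
\]
Since the frame is arbitrary, $h$ has constant curvature.

Conversely, if $h$ has constant curvature $-\kappa$, then $k\equiv\kappa$. So $E(h)=\kappa^{3/2}\vol_h(M)$, which is $\operatorname{Vol}(M)$ by Mostow rigidity. \qed

\end{document}
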